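\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathscr A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of well-posedness for the\\ stochastic transport equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
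\maketitle

\begin{abstract}
Brze\'zniak, Priola, Zhai and Zhu proved that a non-degenerate pure-jump L\'evy noise of order $\alpha\in(0,2)$ makes the transport equation with a bounded $\beta$-H\"older drift $b$ well-posed. We give a short, self-contained proof of this theorem and of their theorem on the $C^{1+\delta}$ stochastic flow. The flow is obtained from a single $L^2$ energy estimate. Existence and uniqueness then follow from a scalar linear ODE along the characteristics. We use no Zvonkin transformation, Schauder theory, commutator estimate or It\^o--Wentzell formula. The proof also needs fewer hypotheses: it suffices that $\frac\alpha2+\beta>1$, that $\divv b\in L^1_\loc$, and that the real part of the symbol of the noise grows at least like $|\xi|^\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

This paper deals with two linked problems. The first is the well-posedness of the transport equation with jump noise in Marcus form,
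\begin{equation}\label{eq-transport}
\partial_tu(t,x)+b(x)\cdot Du(t,x)+\sum_{i=1}^dD_iu(t-,x)\diamond\frac{dL^i_t}{dt}=0,\qquad u(0,\cdot)=u_0,
\end{equation}
on $[0,T]\times\R^d$. The second is the regularity of the flow of its characteristics,
\begin{equation}\label{eq-SDE}
X_t=x+\int_s^tb(X_r)\,dr+L_t-L_s,\qquad t\in[s,T].
\end{equation}
Here $L$ is a pure-jump L\'evy process in $\R^d$ with symbol $\psi$. Throughout the paper we assume that
\begin{equation}\label{eq-ab}
\alpha\in(0,2),\qquad\beta\in(0,1),\qquad\frac\alpha2+\beta>1,\qquad b\in C_b^\beta(\R^d,\R^d),
\end{equation}
and that $\re\psi(\xi)\ge c_0|\xi|^\alpha-c_1$ for some $c_0,c_1>0$ (Hypothesis \ref{hyp} below).

\paragraph{Motivation and earlier work.}
Without noise, bounded solutions of \eqref{eq-transport} need not be unique when $b$ is only H\"older continuous. Flandoli, Gubinelli and Priola \cite{FGP} showed that Brownian noise restores uniqueness. Brze\'zniak, Priola, Zhai and Zhu \cite{BPZZ} proved the analogue for jump noise. They obtain existence under \eqref{eq-ab} when $\divv b\in L^1_\loc$, and uniqueness in each of the following cases (Theorems 1.1--1.3 and Sections 5--6 of \cite{BPZZ}).
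\begin{itemize}
\item[(a)] $L$ is a non-degenerate symmetric stable process with $\alpha\ge1$. If $d\ge2$, then also $\divv b\in L^p(\R^d)$, either for some $p\ge2$, or for some $p\in(\alpha,2]$ with $\beta>1-\alpha+\frac\alpha p$.
\item[(b)] The stronger inequality $\frac\alpha4+\beta>1$ holds.
\end{itemize}
For $\alpha<1$ they always take $L$ to be a rotationally invariant stable process.

Their proof starts from the results on \eqref{eq-SDE} in \cite{Pr12,Pr15,Pr18,CSZ}, which rely on the Zvonkin transformation and on regularity theory for non-local equations. See \cite{CZZ,LiZ} for further results of this kind when $\alpha<1$. They improve these results to a flow of $C^{1+\delta}$ diffeomorphisms. Uniqueness is then derived from an It\^o--Wentzell formula with jumps, commutator estimates, and fractional regularity of the Jacobian determinant.

\paragraph{First main result: well-posedness of \eqref{eq-transport}.}
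Every noise allowed in \cite{BPZZ} satisfies our hypothesis, see Remark \ref{rem-hyp}. The next theorem therefore contains their existence theorem and both of their uniqueness theorems. It requires neither (a) nor (b).

\begin{theorem}\label{thm-main}
Assume that $\divv b\in L^1_\loc(\R^d)$, and let $u_0$ be Borel measurable and essentially bounded. Let $\phi$ be the flow of Theorem \ref{thm-flow}. Then
\begin{equation}\label{eq-formula}
u(t,x)=u_0\big(\phi_{0,t}^{-1}(x)\big)
\end{equation}
is a weak$^*$-$L^\infty$-solution of \eqref{eq-transport} in the sense of Definition \ref{def-sol}. Conversely, if $u$ is any weak$^*$-$L^\infty$-solution, then $\PP$-a.s., for every $t\in[0,T]$, \eqref{eq-formula} holds for almost every $x$.
\end{theorem}

\paragraph{Second main result: the stochastic flow and its stability.}
The next two theorems contain \cite[Theorem 1.6]{BPZZ} and its versions in Sections 3--4 there. They make no assumption on $\divv b$.

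\begin{theorem}\label{thm-flow}
There are $\mathscr F_t$-measurable random maps $\phi_{s,t}:\R^d\to\R^d$, $s,t\in[0,T]$, equal to the identity for $t\le s$, and a single $\PP$-full event $\Omega'$ on which the following hold.
\begin{itemize}
\item[(i)] For all $s$ and $x$, the path $t\mapsto\phi_{s,t}(x)$ is the only solution of \eqref{eq-SDE}. Moreover, $\phi_{s,t}=\phi_{r,t}\circ\phi_{s,r}$ for $s\le r\le t$.
\item[(ii)] Each $\phi_{s,t}$ is a $C^1$ diffeomorphism of $\R^d$. For every $\delta\in(0,\frac\alpha2+\beta-1)$, the maps $D\phi_{s,t}$ and $D\phi_{s,t}^{-1}$ are locally $\delta$-H\"older continuous, uniformly in $(s,t)$.
\item[(iii)] For every $x$, the functions $\phi_{s,t}(x)$, $\phi_{s,t}^{-1}(x)$, $D\phi_{s,t}(x)$ and $D\phi_{s,t}^{-1}(x)$ are c\`adl\`ag in $s$ for fixed $t$, and c\`adl\`ag in $t$ for fixed $s$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-stab}
Let $(b_m)$ be bounded in $C_b^\beta$ and converge uniformly to $b$, and let $\phi^m$ be the corresponding flows. For every $p\ge1$,
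\begin{gather}
\sup_m\sup_{x\in\R^d}\sup_{s\in[0,T]}\E\sup_{t\in[s,T]}|D\phi^m_{s,t}(x)|^p<\infty,\label{eq-stab1}\\
\lim_{m\to\infty}\sup_{x\in\R^d}\sup_{s\in[0,T]}\E\sup_{t\in[s,T]}\Big(|\phi^m_{s,t}(x)-\phi_{s,t}(x)|^p+|D\phi^m_{s,t}(x)-D\phi_{s,t}(x)|^p\Big)=0.\label{eq-stab2}
\end{gather}
The same holds for the inverse flows, with $\sup_{t\in[0,T]}\E\sup_{s\in[0,t]}$ in place of $\sup_{s\in[0,T]}\E\sup_{t\in[s,T]}$.
\end{theorem}

Theorem \ref{thm-flow}(i) answers the question on pathwise uniqueness for $\alpha<1$ raised in \cite[Remark 3.3]{BPZZ}. For L\'evy measures comparable to stable ones, the answer was already known from \cite{CZZ}. The convergence of the derivatives in \eqref{eq-stab2} is uniform on $\R^d$, whereas in \cite{BPZZ} it is only local when $\alpha<1$.

\paragraph{New contributions of the paper.}
The proof has two main ingredients.
\begin{itemize}
\item[(1)] \emph{One energy estimate gives the flow.} The condition $\frac\alpha2>1-\beta$ makes the distribution $Db$ a small perturbation of the Dirichlet form of $L$, whether or not $\alpha\ge1$. An $L^2$ estimate then bounds all moments of any linear ODE with such coefficients along the characteristics. We apply it once, to the first and second derivatives of the mollified flow, treating the mollification parameter as an additional variable. Morrey's inequality then gives H\"older continuity jointly in $(s,t,x)$.

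Energy estimates for the system solved by moments of derivatives were introduced, for Brownian noise, by Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}; see also \cite{KSS} for form-bounded drifts, and \cite{LuZ}. Chen, Zhang and Zhao \cite{CZZ} used a lower bound on $\re\psi$ and Plancherel's formula in the supercritical case, within a Littlewood--Paley argument. What is added here is the form of the moment method suited to H\"older drifts and jump noise, and the passage from it to the $C^{1+\delta}$ flow.

\item[(2)] \emph{The Jacobian need only be continuous.} The proofs in \cite{FGP,BPZZ} show directly that $u_t\circ\phi_{0,t}$ is constant in time. This amounts to testing the equation with $(\rho\circ\phi_{0,t}^{-1})\det D\phi_{0,t}^{-1}$, which need not be differentiable. Conditions (a) and (b) serve to give this function enough regularity. We test instead with the $C^1$ function $\rho\circ\phi_{0,t}^{-1}$. The result is a scalar linear ODE for $(u_t\circ\phi_{0,t})\det D\phi_{0,t}$, and comparison with the solution $u\equiv1$ removes the determinant.

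Test functions transported by the flow are a known tool for continuity equations and for divergence-free drifts, see \cite{BFGM}, \cite[Section 5]{GG} and \cite{NO,Or}. Our observation is that they also settle the transport equation when $\divv b$ is only locally integrable.
\end{itemize}

\paragraph{Plan of the paper.}
Section \ref{sec-pre} contains the notation, the hypothesis on the noise and the form bound. Theorem \ref{thm-flow} is proved in Section \ref{sec-flow} and Theorem \ref{thm-stab} in Section \ref{sec-stab}. Sections \ref{sec-ex} and \ref{sec-un} prove the two halves of Theorem \ref{thm-main}; they do not use Section \ref{sec-stab}. No earlier result on equations with irregular drift is used.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}

We write $\|f\|_0$ for the supremum norm, $[f]_\sigma$ for the $\sigma$-H\"older seminorm, and $\|f\|_\sigma=\|f\|_0+[f]_\sigma$. The same norm on a set $U$ is $\|f\|_{\sigma,U}$. The space $C_b^\infty$ consists of the smooth functions which are bounded together with all their derivatives. We put
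\[
\tau_zf=f(\cdot+z),\qquad w(\theta)=\int_{\R^d}w\,\theta\,dx,\qquad\Delta_T=\{(s,t):0\le s\le t\le T\},
\]
and $B(y,r)$ denotes the open ball with centre $y$ and radius $r$.

Besides basic ODE theory and stochastic calculus \cite{App}, we use two classical facts. The first is Hadamard's theorem: a proper $C^1$ map $\R^d\to\R^d$ with nowhere vanishing Jacobian determinant is a diffeomorphism \cite[Section 6.2]{KP}. The second is Morrey's inequality in scaled form. If $U\subset\R^n$ is bounded, open and convex, and $0<\delta<1-\frac np$, then
\begin{equation}\label{eq-Morrey}
\|F\|_{\delta,\overline U}\le C\ell^{-\delta-n/p}\big(\|F\|_{L^p(U)}+\ell\,\|\nabla F\|_{L^p(U)}\big)
\end{equation}
for all Lipschitz $F$ and all $\ell\in(0,1]$. To obtain it, extend $F$ to $\R^n$ by an operator bounded on $L^p$ and on $W^{1,p}$ \cite[Chapter VI, Theorem 5]{St}, and apply the embedding $W^{1,p}(\R^n)\subset C_b^\delta(\R^n)$ to $F(\ell\,\cdot)$. Translating $U$ does not change $C$.

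\subsection{L\'evy process}

Let $(\Omega,\mathscr F,(\mathscr F_t),\PP)$ satisfy the usual conditions, and let $L$ be an $(\mathscr F_t)$-L\'evy process with triplet $(0,0,\nu)$. The filtration may be larger than the one generated by $L$. We denote by $\mu$ the jump measure of $L$ and put $\tilde\mu=\mu-dt\otimes\nu$. The symbol is defined by $\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$, so that $\re\psi(\xi)=\int(1-\cos\xi\cdot z)\,\nu(dz)$. The generator
\[
\A f=\int\big(\tau_zf-f-\mathbf 1_{\{|z|\le1\}}\,z\cdot Df\big)\,\nu(dz),\qquad f\in C_b^2,
\]
satisfies
\begin{equation}\label{eq-carre}
\A(fg)=f\A g+g\A f+\int(\tau_zf-f)(\tau_zg-g)\,\nu(dz).
\end{equation}
For $W\in C_c^\infty(\R^d,\R^N)$, Plancherel's formula gives
\begin{equation}\label{eq-energy}
\cE(W):=\iint|W(x+z)-W(x)|^2\,\nu(dz)\,dx=2\int\re\psi(\xi)\,|\widehat W(\xi)|^2\,d\xi.
\end{equation}

\subsection{Hypothesis on the noise}

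\begin{hypothesis}\label{hyp}
There are $c_0,c_1>0$ such that $\re\psi(\xi)\ge c_0|\xi|^\alpha-c_1$ for all $\xi\in\R^d$.
\end{hypothesis}

\begin{remark}\label{rem-hyp}
Three hypotheses on the noise appear in \cite{BPZZ}. The second and third include $\psi(\xi)\ge c_0|\xi|^\alpha$. The first includes the gradient bound
\[
\|D\,\E f(\cdot+L_t)\|_0\le c\,t^{-1/\alpha}\|f\|_0,\qquad t\in(0,1],\ f\in C_b.
\]
For $f(x)=\cos\xi\cdot x$ this reads $|\xi|e^{-t\re\psi(\xi)}\le c\,t^{-1/\alpha}$. When $|\xi|\ge ec$, the choice $t=(ec/|\xi|)^\alpha$ gives $\re\psi(\xi)\ge(|\xi|/ec)^\alpha$. So each of the three implies our hypothesis.
\end{remark}

The hypothesis is used only in the next lemma. Given $\sigma\in(1-\frac\alpha2,1)$, we measure a function $f\in C_b^\infty$ by a norm of order $\sigma-1$:
\[
|f|_*=\inf\Big\{\|g_0\|_0+\sum_{i=1}^d[g_i]_\sigma\ :\ f=g_0+\sum_{i=1}^dD_ig_i,\ \ g_0,\dots,g_d\in C_b^\infty\Big\}.
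\]
For vectors and matrices we take the maximum over the entries.

\begin{lemma}\label{lem-form}
For every $\kappa>0$ there is $C_\kappa$ such that, for all $f\in C_b^\infty(\R^d)$, $W\in C_c^\infty(\R^d,\R^N)$ and $j,k\le N$,
\[
\Big|\int fW_jW_k\,dx\Big|\le|f|_*\big(\kappa\,\cE(W)+C_\kappa\|W\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $f=D_ig$ with $[g]_\sigma=1$. Put $F=W_jW_k$ and $Q=\cE(W)+\|W\|_{L^2}^2$. From $|e^{i\xi\cdot z}-1|^2\le4|\xi|^\alpha|z|^\alpha$, Hypothesis \ref{hyp} and \eqref{eq-energy}, we get
\[
\|\tau_zF-F\|_{L^1}\le2\|W\|_{L^2}\|\tau_zW-W\|_{L^2}\le CQ\,|z|^{\alpha/2}.
\]
Let $P_t=e^{t\Delta}$ be the heat semigroup. The derivatives of its kernel have integral zero, so
\[
\|DP_tF\|_{L^1}\le CQ\,t^{\frac\alpha4-\frac12},\qquad\|D^nP_tg\|_0\le C\,t^{\frac{\sigma-n}2}\quad(n=1,2).
\]
Differentiating $\int P_tF\,P_tD_ig\,dx$ in $t$ gives, for every $r>0$,
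\[
\int FD_ig\,dx=\int P_rF\,D_iP_rg\,dx+2\int_0^r\!\!\int DP_tF\cdot DD_iP_tg\,dx\,dt.
\]
The right-hand side is bounded in absolute value by $Cr^{(\sigma-1)/2}\|W\|_{L^2}^2+Cr^{(\alpha/2+\sigma-1)/2}Q$. The last exponent is positive, and we choose $r$ small.
\end{proof}

\section{A regular stochastic flow}\label{sec-flow}

\subsection{A moment estimate for linear equations}

\begin{proposition}\label{prop-moment}
Let $\sigma\in(1-\frac\alpha2,1)$. Let $a\in C_b^\infty(\R^d,\R^d)$ and $M\in C_b^\infty(\R^d,\R^{N\times N})$ satisfy $\|a\|_\sigma\le K$ and $|M|_*\le K$. Define $X$ and $Y$ by
\[
X_t(x)=x+\int_0^ta(X_r(x))\,dr+L_t,\qquad Y_t(x)=I+\int_0^tM(X_r(x))\,Y_r(x)\,dr.
\]
Then, for every $p\ge1$,
\[
\sup_{t\in[0,T]}\sup_{y\in\R^d}\E\int_{B(y,1)}|Y_t(x)|^p\,dx\le C,
\]
where $C$ depends on $a$ and $M$ only through $K$ and $N$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Put $V(t,x)=\E Y_t(x)$. The noise is additive and the coefficients are in $C_b^\infty$. Hence $Y_t(x)$ and each of its $x$-derivatives are bounded and Lipschitz in $t$, uniformly in $(x,\omega)$, and $V$ inherits these properties. By the Markov property,
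\[
V(t+h,x)=\E\big[V(t,X_h(x))\,Y_h(x)\big].
\]
Apply It\^o's formula in $h$ and let $h\downarrow0$. We find that each row $v$ of $V$ is a classical solution of
\begin{equation}\label{eq-Kolm}
\partial_tv=\A v+a\cdot Dv+vM,\qquad|v(0,\cdot)|=1.
\end{equation}

\textbf{Step 2.} We bound the continuous function $q(t)=\sup_y\int_{B(y,1)}|v(t,x)|^2dx$. Let $\eta$ be a translate of a fixed smooth cut-off, equal to $1$ on $B(y,1)$ and supported in $B(y,2)$. Put $W=\eta v$. By \eqref{eq-Kolm}, \eqref{eq-carre} and an integration by parts,
\begin{align*}
\frac d{dt}\|W\|_{L^2}^2={}&\int\Big(\eta^2\A|v|^2-|v|^2\,a\cdot D(\eta^2)\Big)dx-\iint\eta^2\,|\tau_zv-v|^2\,\nu(dz)\,dx\\
&+\int\Big(2\sum_{j,k}M_{jk}W_jW_k-|W|^2\divv a\Big)dx\ =:\ I_1-I_2+I_3.
\end{align*}
The functions $\tau_{-z}\eta^2-\eta^2+\mathbf 1_{\{|z|\le1\}}z\cdot D(\eta^2)$ and $|\tau_z\eta-\eta|^2$ are bounded by $C(1\wedge|z|^2)$. Each is supported in the union of two balls of radius $2$. Moving $\A$ onto $\eta^2$ therefore gives $I_1\le Cq(t)$. In the same way, the identity
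\[
\tau_zW-W=\eta\,(\tau_zv-v)+(\tau_z\eta-\eta)\,\tau_zv
\]
gives $\cE(W)\le2I_2+Cq(t)$. Finally, $|\divv a|_*\le dK$, so Lemma \ref{lem-form} with a small $\kappa$ gives $I_3\le\frac12\cE(W)+Cq(t)$. Altogether,
\[
\frac d{dt}\|W\|_{L^2}^2\le Cq(t).
\]
Integrate in $t$ and take the supremum over $y$. Gronwall's lemma yields $q\le C$, that is,
\begin{equation}\label{eq-mean}
\sup_{t\in[0,T]}\sup_{y\in\R^d}\int_{B(y,1)}|\E Y_t(x)|^2\,dx\le C.
\end{equation}

\textbf{Step 3.} We may assume that $p$ is an even integer. The tensor power $Y^{\otimes p}$ solves an equation of the same form as $Y$, with matrix
\[
M^{(p)}=\sum_{i=1}^pI^{\otimes(i-1)}\otimes M\otimes I^{\otimes(p-i)},\qquad|M^{(p)}|_*\le pK.
\]
So \eqref{eq-mean} holds for $Y^{\otimes p}$. Its entries include all the powers $(Y_{jk})^p=|Y_{jk}|^p$, and the Cauchy--Schwarz inequality in $x$ completes the proof.
\end{proof}

\subsection{The differentiability property}

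A path $X$ solves \eqref{eq-SDE} if and only if $y=X-L$ solves, in integral form, the random ODE
\begin{equation}\label{eq-ODE}
\dot y_t=b(y_t+L_t)
\end{equation}
with $y_s=x-L_s$. We construct the flow of \eqref{eq-ODE}, which has no jumps.

For $k\in C_c^\infty(\R^d)$ and $\eps\in(0,1]$ write $k_\eps=\eps^{-d}k(\cdot/\eps)$. Fix a standard mollifier $\vartheta$ and put $b^\eps=b*\vartheta_\eps$. Let $\Phi^\eps_{s,t}(x)$, $(s,t)\in\Delta_T$, be the flow of \eqref{eq-ODE} with $b^\eps$ in place of $b$. It is smooth in $(x,\eps)$. It is Lipschitz in $(s,t)$, and so are its $x$-derivatives. Its time derivatives, taken from the right, are
\begin{equation}\label{eq-st}
\partial_t\Phi^\eps_{s,t}(x)=b^\eps(\Phi^\eps_{s,t}(x)+L_t),\qquad\partial_s\Phi^\eps_{s,t}(x)=-D\Phi^\eps_{s,t}(x)\,b^\eps(x+L_s).
\end{equation}
In this subsection $\partial$ stands for any of $D_1,\dots,D_d,\partial_\eps$. Constants depend on $b$ only through an upper bound for $\|b\|_\beta$.

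\begin{lemma}\label{lem-jets}
Let $0<\gamma<\frac\alpha2+\beta-1$ and $p\ge1$. There is $C$ such that, for all $\eps\in(0,1]$, $(s,t)\in\Delta_T$ and $y\in\R^d$,
\[
\E\int_{B(y,1)}\Big(|\partial\Phi^\eps_{s,t}(x)|^p+|\eps^{1-\gamma}\,\partial D\Phi^\eps_{s,t}(x)|^p\Big)dx\le C.
\]
\end{lemma}

\begin{proof}
Take $\sigma=\beta-\gamma\in(1-\frac\alpha2,1)$. Since $\partial_\eps\vartheta_\eps=-\sum_iD_i[(x_i\vartheta)_\eps]$, each $\partial b^\eps$ is a finite sum of terms $D_i(b*k_\eps)$ with $k\in C_c^\infty$. Hence $\|\partial b^\eps\|_0\le C\eps^{\beta-1}$ and $\|D\partial b^\eps\|_0\le C\eps^{\beta-2}$. By interpolation, $[\partial b^\eps]_\sigma\le C\eps^{\gamma-1}$. It follows that
\begin{equation}\label{eq-coeff}
\|b^\eps\|_\sigma+|\partial b^\eps|_*+|\eps^{1-\gamma}D\partial b^\eps|_*\le C.
\end{equation}

Suppose first that $s=0$. Put $X_t=\Phi^\eps_{0,t}(x)+L_t$ and
\[
G=DX,\qquad H=\partial_\eps X,\qquad R_0=\eps^{1-\gamma}\partial_\eps G,\qquad R_k=\eps^{1-\gamma}D_kG\quad(1\le k\le d).
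\]
With all coefficients evaluated at $X_t$, the variational equations are
\begin{align*}
\dot G&=Db^\eps\,G,&\dot R_k&=Db^\eps\,R_k+\sum_j(\eps^{1-\gamma}DD_jb^\eps)\,G_{jk}\,G,\\
\dot H&=Db^\eps\,H+\partial_\eps b^\eps,&\dot R_0&=Db^\eps\,R_0+\sum_j(\eps^{1-\gamma}DD_jb^\eps)\,H_j\,G+(\eps^{1-\gamma}D\partial_\eps b^\eps)\,G.
\end{align*}
Let $\zeta$ be the vector formed by the number $1$ and the entries of $G$ and $H$. By the equations on the left, $\zeta$ solves a homogeneous linear system, and hence so does $\zeta\otimes\zeta$. The source terms on the right are linear in $\zeta\otimes\zeta$. Therefore
\[
Z=(\zeta\otimes\zeta,R_0,\dots,R_d)\quad\text{solves}\quad\dot Z=M(X_t)Z,
\]
where each entry of $M$ is a fixed linear combination of entries of $\partial b^\eps$ and $\eps^{1-\gamma}D\partial b^\eps$. By \eqref{eq-coeff}, $|M|_*\le C$. The initial value $Z_0$ does not depend on $(x,\eps,\omega)$, and the entries of $G$ and $H$ occur among those of $Z$. Proposition \ref{prop-moment} with $a=b^\eps$ now gives the claim.

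For general $s$, we have $\Phi^\eps_{s,t}(x)=\tilde\Phi^\eps_{0,t-s}(x+L_s)-L_s$, where $\tilde\Phi^\eps$ is built from $L_{s+\cdot}-L_s$. This process is a copy of $L$ independent of $L_s$. We condition on $L_s$ and use that the bound for $s=0$ is uniform in $y$.
\end{proof}

Put $\eps_n=2^{-n}$, $\Theta^\eps=(\Phi^\eps,D\Phi^\eps)$ and $U_y=\Delta_T\times\overline{B(y,1)}\subset\R^{d+2}$.

\begin{proposition}\label{prop-conv}
There are a random field $\Phi_{s,t}(x)$ of class $C^1$ in $x$ and a $\PP$-full event $\Omega'$ with the following property. On $\Omega'$, the sequence $\Theta^{\eps_n}$ converges to $\Theta=(\Phi,D\Phi)$ in $C^\delta(U_y)$, for all $y\in\R^d$ and all $\delta\in(0,\frac\alpha2+\beta-1)$. Moreover, for such $\delta$ and every $p\ge1$ there are $C,\lambda>0$ with
\begin{equation}\label{eq-rate}
\sup_{y\in\R^d}\big(\E\|\Theta^{\eps_n}-\Theta\|_{\delta,U_y}^p\big)^{1/p}\le C\,2^{-\lambda n},\qquad n\ge0.
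\end{equation}
\end{proposition}

\begin{proof}
Choose $\gamma\in(\delta,\frac\alpha2+\beta-1)$. We may take $p$ so large that $\lambda:=\gamma-\delta-\frac{d+2}p>0$. The identities \eqref{eq-st} and their $x$-derivatives give
\[
|\partial_s\Theta^\eps|+|\partial_t\Theta^\eps|\le C\big(1+\eps^{\beta-1}|D\Phi^\eps|+|D^2\Phi^\eps|\big).
\]
Since $\gamma<\beta$, Lemma \ref{lem-jets} bounds the gradient in all the variables:
\[
\|\nabla_{s,t,x,\eps}\,\Theta^\eps\|_{L^p(\Omega\times U_y)}\le C\eps^{\gamma-1}.
\]
Consequently $F_n=\Theta^{\eps_n}-\Theta^{\eps_{n+1}}=\int_{\eps_{n+1}}^{\eps_n}\partial_\eps\Theta^\eps\,d\eps$ satisfies
\[
\|F_n\|_{L^p(\Omega\times U_y)}+\eps_n\|\nabla_{s,t,x}F_n\|_{L^p(\Omega\times U_y)}\le C\eps_n^\gamma.
\]
Inequality \eqref{eq-Morrey} with $\ell=\eps_n$ gives $(\E\|F_n\|_{\delta,U_y}^p)^{1/p}\le C2^{-\lambda n}$. Thus $\sum_n\|F_n\|_{\delta,U_y}$ converges almost surely and in $L^p(\Omega)$, and its tails give \eqref{eq-rate}. To define $\Omega'$, let $y$ run over $\mathbb Q^d$ and let $\delta$ increase to $\frac\alpha2+\beta-1$ along a sequence. Outside $\Omega'$ we take $\Phi_{s,t}$ to be the identity.
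\end{proof}

\subsection{The diffeomorphism property}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Fix $\omega\in\Omega'$. By locally uniform convergence, $t\mapsto\Phi_{s,t}(x)$ solves \eqref{eq-ODE} with initial value $x$, and
\begin{equation}\label{eq-cocycle}
\Phi_{s,t}=\Phi_{r,t}\circ\Phi_{s,r},\qquad|\Phi_{s,t}(x)-x|\le\|b\|_0\,(t-s),\qquad s\le r\le t.
\end{equation}

\textbf{Step 1: uniqueness.} As in \cite{Sh,Pr18}, we compare an arbitrary solution with the flow. Let $y$ solve \eqref{eq-ODE} on $[s,t]$. Differentiating $r\mapsto\Phi^{\eps_n}_{r,t}(y_r)$ by means of \eqref{eq-st} gives
\[
y_t-\Phi^{\eps_n}_{s,t}(y_s)=\int_s^tD\Phi^{\eps_n}_{r,t}(y_r)\,(b-b^{\eps_n})(y_r+L_r)\,dr.
\]
The derivatives $D\Phi^{\eps_n}$ are locally bounded uniformly in $n$, so the right-hand side tends to $0$. Hence $y_t=\Phi_{s,t}(y_s)$.

\textbf{Step 2: invertibility.} The function $D\Phi$ is jointly continuous and $D\Phi_{r,r}=I$. Given a compact set, there is therefore $h>0$ such that $\det D\Phi_{r,r'}>0$ on it whenever $0\le r'-r\le h$. By \eqref{eq-cocycle} and the chain rule along a fine partition of $[s,t]$, we get $\det D\Phi_{s,t}>0$ everywhere. The map $\Phi_{s,t}$ is proper by \eqref{eq-cocycle}, so it is a diffeomorphism by Hadamard's theorem.

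The map $(s,t,x)\mapsto(s,t,\Phi_{s,t}(x))$ is a proper continuous bijection of $\Delta_T\times\R^d$, hence a homeomorphism. It follows that $\Phi_{s,t}^{-1}(x)$ and
\[
D\Phi_{s,t}^{-1}(x)=\big[D\Phi_{s,t}(\Phi_{s,t}^{-1}(x))\big]^{-1}
\]
are jointly continuous. In particular $\Phi_{s,t}^{-1}$ is locally Lipschitz, uniformly in $(s,t)$. The last formula then shows that $D\Phi_{s,t}^{-1}$, like $D\Phi_{s,t}$, is locally $\delta$-H\"older continuous uniformly in $(s,t)$.

\textbf{Step 3: conclusion.} For $s\le t$ define
\begin{equation}\label{eq-phi}
\phi_{s,t}(x)=\Phi_{s,t}(x-L_s)+L_t,\qquad\text{so that}\qquad\phi_{s,t}^{-1}(x)=\Phi_{s,t}^{-1}(x-L_t)+L_s.
\end{equation}
For arbitrary $s,t$ put $\phi_{s,t}=\phi_{s,s\vee t}$. Adaptedness is inherited from $\Phi^{\eps_n}$. Assertion (i) follows from Step 1 and \eqref{eq-cocycle}. Assertion (ii) follows from Step 2, since $L$ is bounded on $[0,T]$. By \eqref{eq-phi}, each of the four functions in (iii) is a continuous function of $(s,t,x,L_s,L_{s\vee t})$, which proves (iii).
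\end{proof}

By uniqueness, the flows constructed for $T=1,2,\dots$ agree with each other. Theorem \ref{thm-flow} thus holds for all $T$ on one $\PP$-full event.

\section{Stability}\label{sec-stab}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
\textbf{Step 1: the forward flows.} The increments of $L$ are stationary, so we may take $s=0$. Then $\phi_{0,t}=\Phi_{0,t}+L_t$, and it suffices to consider $\Theta$. We write $\Theta[b]$ to show the dependence on the drift. Estimate \eqref{eq-rate} holds for $b$ and all the $b_m$ with the same constants. With $y=x$, it controls the supremum over $t$ at the point $x$.

For $\eps=1$, Gronwall's lemma bounds $D\Phi^\eps[b_m]$ by a deterministic constant independent of $m$. So \eqref{eq-rate} with $n=0$ gives \eqref{eq-stab1}. For fixed $n$ we have $b_m^{\eps_n}\to b^{\eps_n}$ in $C_b^2$. By Gronwall's lemma again, $\Theta^{\eps_n}[b_m]-\Theta^{\eps_n}[b]\to0$ uniformly in $(s,t,x,\omega)$. Hence the upper limit in \eqref{eq-stab2} is at most $C2^{-\lambda np}$ for every $n$, and so it is zero.

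\textbf{Step 2: the inverse flows.} Fix $t$. By Theorem \ref{thm-flow}(i), the path $y_r=\phi_{t-r,t}^{-1}(x)-(L_{t-r}-L_t)$ satisfies
\[
y_r=x-\int_0^rb(y_{r'}+L_{t-r'}-L_t)\,dr',\qquad r\in[0,t].
\]
Let $\hat L$ be the c\`adl\`ag version of $r\mapsto L_{t-r}-L_t$. The two differ at only countably many times. Moreover, $\hat L$ has the law of $-L$ on $[0,t]$, and $-L$ satisfies Hypothesis \ref{hyp}. By uniqueness, almost surely $y_r=\hat\Phi_{0,r}(x)$ for all $(r,x)$, where $\hat\Phi$ is the flow of \eqref{eq-ODE} for the pair $(-b,\hat L)$. The same is true for each $b_m$. Step 1, applied to $(-b,-L)$, now gives the assertions, uniformly in $t$.
\end{proof}

\section{Definition and existence of weak solutions}\label{sec-ex}

From now on we assume that $\divv b\in L^1_\loc$. Then $\divv(b\theta)=b\cdot D\theta+\theta\divv b$ is integrable for every $\theta\in C_c^1$.

\subsection{Definition of solutions}

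We call a measurable function $w:[0,T]\times\R^d\times\Omega\to\R$ \emph{admissible} if it has the following two properties, where $w_t=w(t,\cdot)$. First, $\sup_t\|w_t\|_{L^\infty}$ is almost surely bounded by a deterministic constant. Second, for each $\theta\in C_c^\infty$ the process $w_t(\theta)$ is adapted and almost surely c\`adl\`ag.

A countable family of test functions is dense in $L^1$. Hence, outside a single null set, $t\mapsto w_t$ is c\`adl\`ag in the weak$^*$ topology of $L^\infty$. We denote its left limits by $w_{t-}$.

\begin{definition}\label{def-sol}
A weak$^*$-$L^\infty$-solution of \eqref{eq-transport} is an admissible function $u$ such that, for all $\theta\in C_c^\infty(\R^d)$ and $t\in[0,T]$, almost surely
\begin{equation}\label{eq-weak}
u_t(\theta)=u_0(\theta)+\int_0^tu_s\big(\divv(b\theta)+\A\theta\big)\,ds+\int_0^t\!\!\int u_{s-}(\tau_z\theta-\theta)\,\tilde\mu(ds,dz).
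\end{equation}
\end{definition}

This is the notion used in \cite[Section 5.1]{BPZZ}. There the jumps with $|z|>1$ are left uncompensated. The two forms are equivalent because $\nu(|z|>1)<\infty$ and the integrand is bounded.

\subsection{Removing the noise}

Put $c_t(x)=b(x+L_t)$. For a fixed $\omega$, we call a Borel function $v:[0,T]\times\R^d\to\R$ a \emph{pathwise solution} if $\sup_t\|v_t\|_{L^\infty}<\infty$ and
\begin{equation}\label{eq-path}
v_t(\theta)=u_0(\theta)+\int_0^tv_s\big(\divv(c_s\theta)\big)\,ds\qquad\text{for all }t\in[0,T],\ \theta\in C_c^\infty.
\end{equation}
By density, \eqref{eq-path} then holds for all $\theta\in C_c^1$, and $t\mapsto v_t$ is weak$^*$ continuous.

The next reduction is known; compare \cite[Appendix B]{FGP} and \cite[Appendix D]{BPZZ}. We prove both implications at once from the product rule and Fubini's theorem. This device is borrowed from the usual proof of the It\^o--Wentzell formula, as in \cite[Appendix A]{BPZZ}.

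\begin{lemma}\label{lem-shift}
Let $v_t(x)=u_t(x+L_t)$. Then $u$ is a weak$^*$-$L^\infty$-solution if and only if $v$ is admissible and is almost surely a pathwise solution.
\end{lemma}

\begin{proof}
Let $h_s(z)$ be a predictable field which is bounded together with its first two $z$-derivatives. We write
\[
I_t[h]=\int_0^t\A h_s(0)\,ds+\int_0^t\!\!\int\big(h_s(z)-h_s(0)\big)\,\tilde\mu(ds,dz).
\]
Suppose that $dR=f\,dt+dI[h]$ and $dS=dI[g]$, with $h_t(0)=R_{t-}$ and $g_t(0)=S_{t-}$. Then $d[R,S]=\int(h_t(z)-h_t(0))(g_t(z)-g_t(0))\,\mu(dt,dz)$. So It\^o's product rule and \eqref{eq-carre} give
\begin{equation}\label{eq-product}
d(RS)=fS\,dt+dI[hg].
\end{equation}

For $k\in\R$ put $c^k_t=b(\cdot+(1-k)L_t)$, and consider the equation
\begin{equation}\tag{$E_k$}
w_t(\theta)=u_0(\theta)+\int_0^tw_s\big(\divv(c^k_s\theta)\big)\,ds+I_t\big[z\mapsto w_{s-}(\tau_{kz}\theta)\big],\qquad\theta\in C_c^\infty.
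\end{equation}
Equation $(E_1)$ is \eqref{eq-weak}, and $(E_0)$ is \eqref{eq-path}. The null set can be chosen independently of $t$, by right continuity. In $(E_0)$ it can also be chosen independently of $\theta$, by separability. It therefore suffices to prove the following claim, and to use it with $(k,l)=(1,1)$ and $(k,l)=(0,-1)$.

\smallskip
\emph{If $w$ is admissible and solves $(E_k)$, then $\bar w_t=w_t(\cdot+lL_t)$ is admissible and solves $(E_{k-l})$.}
\smallskip

Admissibility follows from $\bar w_t(\theta)=w_t(\tau_{-lL_t}\theta)$, since translations are continuous in $L^1$. Take $\chi,\theta\in C_c^\infty$ and $y\in\R^d$, and put $R_t=w_t(\tau_{-y}\chi)$ and $S_t=\theta(y-lL_t)$. By $(E_k)$ and It\^o's formula, \eqref{eq-product} applies with
\[
f_t=w_t\big(\divv(c^k_t\,\tau_{-y}\chi)\big),\qquad h_t(z)=w_{t-}(\tau_{kz-y}\chi),\qquad g_t(z)=\theta(y-lL_{t-}-lz).
\]
Put $\varphi=\chi*\theta$. Since $\int(\tau_{-y}\chi)\,\theta(y-a)\,dy=\tau_{-a}\varphi$ for every $a\in\R^d$, we have
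\begin{gather*}
\int R_tS_t\,dy=\bar w_t(\varphi),\qquad\int f_tS_t\,dy=\bar w_t\big(\divv(c_t^{k-l}\varphi)\big),\\
\int h_t(z)g_t(z)\,dy=\bar w_{t-}(\tau_{(k-l)z}\varphi).
\end{gather*}
Integrating \eqref{eq-product} in $y$ thus gives $(E_{k-l})$ for $\bar w$ with the test function $\varphi$.

To justify the exchange of integrals, stop when $|L|$ first exceeds a given level. For $|z|\le1$, the stochastic integrand is then bounded by $C|z|$ and vanishes for $y$ outside a fixed ball, so the stochastic Fubini theorem applies. All other terms are absolutely convergent pathwise integrals.

Finally take $\chi=\vartheta_\eps$ and let $\eps\to0$. Then $\varphi\to\theta$ in $C^2$, with supports in a fixed compact set. Every term of $(E_{k-l})$ converges, the stochastic integral by the It\^o isometry. This proves the claim.
\end{proof}

\subsection{The equation along the characteristics}

In this subsection $\omega\in\Omega'$ is fixed. Put
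\[
\Phi_t=\Phi_{0,t},\qquad J_t=\det D\Phi_t,\qquad a_t=(\divv c_t)\circ\Phi_t.
\]
The function $J$ is continuous and positive, so it is locally bounded below. By a change of variables, $a\in L^1([0,T]\times K)$ for every compact set $K$. In particular $t\mapsto a_t(y)$ is integrable on $[0,T]$ for almost every $y$.

\begin{lemma}\label{lem-key}
If $v$ is a pathwise solution, then for every $t\in[0,T]$,
\begin{equation}\label{eq-key}
v_t(\Phi_t(y))\,J_t(y)=u_0(y)\exp\int_0^ta_s(y)\,ds\qquad\text{for almost every }y.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\rho\in C_c^\infty$ and $\theta_t=\rho\circ\Phi_t^{-1}$. The functions $\theta$ and $D\theta$ are continuous, with compact support in $[0,T]\times\R^d$. By \eqref{eq-cocycle},
\[
\theta_{t+h}(x)-\theta_t(x)=\theta_{t+h}(x)-\theta_{t+h}(\Phi_{t,t+h}(x)),
\]
so $\theta$ is Lipschitz in $t$. Since $\Phi_{t,t+h}(x)=x+hc_t(x)+o(h)$ as $h\downarrow0$, its right derivative is $-c_t\cdot D\theta_t$. Together with \eqref{eq-path}, this gives, for $r<r'$,
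\begin{align*}
v_{r'}(\theta_{r'})-v_r(\theta_r)&=(v_{r'}-v_r)(\theta_r)+v_{r'}(\theta_{r'}-\theta_r)\\
&=\int_r^{r'}\Big[v_s\big(\divv(c_s\theta_r)\big)-v_{r'}(c_s\cdot D\theta_s)\Big]ds.
\end{align*}
Sum over a partition of $[0,t]$ and let its mesh tend to $0$. The integrand is bounded, $r\mapsto\theta_r$ is continuous in $C^1$, and $v$ is weak$^*$ continuous. By dominated convergence,
\begin{equation}\label{eq-tested}
v_t(\theta_t)=u_0(\rho)+\int_0^tv_s(\theta_s\divv c_s)\,ds.
\end{equation}

\textbf{Step 2.} Put $z_t=(v_t\circ\Phi_t)J_t$, which is locally essentially bounded, uniformly in $t$. Substitute $x=\Phi_t(y)$ on the left of \eqref{eq-tested} and $x=\Phi_s(y)$ on the right. As $\rho$ is arbitrary, we obtain for every $t$
\[
z_t(y)=u_0(y)+\int_0^ta_s(y)\,z_s(y)\,ds\qquad\text{for almost every }y.
\]
Call the right-hand side $\tilde z_t(y)$. By Fubini's theorem, $z=\tilde z$ for almost every $(t,y)$. So for almost every $y$, the absolutely continuous function $\tilde z_\cdot(y)$ solves the linear ODE $\partial_t\tilde z=a\tilde z$, with initial value $u_0(y)$ and an integrable coefficient. Therefore $\tilde z_t(y)=u_0(y)\exp\int_0^ta_s(y)\,ds$, which is \eqref{eq-key}.
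\end{proof}

The constant $1$ is a pathwise solution with initial datum $1$, because $\int\divv(c_s\theta)\,dx=0$. Apply Lemma \ref{lem-key} to it at rational times, and use continuity in $t$. This gives Liouville's formula: for almost every $y$,
\begin{equation}\label{eq-Liouville}
J_t(y)=\exp\int_0^ta_s(y)\,ds\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{Existence of a weak solution}

\begin{proof}[Proof of Theorem \ref{thm-main}, existence]
Define $u$ by \eqref{eq-formula}. By \eqref{eq-phi}, the function $v_t=u_t(\cdot+L_t)$ equals $u_0\circ\Phi_t^{-1}$. It is jointly measurable. Diffeomorphisms preserve null sets, so $\|v_t\|_{L^\infty}=\|u_0\|_{L^\infty}$. For $\theta\in C_c^\infty$, the process
\[
v_t(\theta)=\int u_0(y)\,\theta(\Phi_t(y))\,J_t(y)\,dy
\]
is continuous and adapted. Thus $v$ is admissible. On $\Omega'$, by \eqref{eq-ODE} and \eqref{eq-Liouville}, for almost every $y$,
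\[
\theta(\Phi_t(y))\,J_t(y)=\theta(y)+\int_0^t\big(c_s\cdot D\theta+\theta\divv c_s\big)(\Phi_s(y))\,J_s(y)\,ds.
\]
Multiply by $u_0(y)$, integrate in $y$ and change variables. The result is \eqref{eq-path}. By Lemma \ref{lem-shift}, $u$ is a weak$^*$-$L^\infty$-solution.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec-un}

Uniqueness holds path by path, on an event that does not depend on the initial datum.

\begin{theorem}\label{thm-pbp}
For every $\omega\in\Omega'$ and every $u_0\in L^\infty(\R^d)$, each pathwise solution satisfies $v_t=u_0\circ\Phi_t^{-1}$ almost everywhere, for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Dividing \eqref{eq-key} by \eqref{eq-Liouville} gives $v_t\circ\Phi_t=u_0$ almost everywhere, and $\Phi_t$ preserves null sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, uniqueness]
Let $u$ be a weak$^*$-$L^\infty$-solution. By Lemma \ref{lem-shift}, $v_t=u_t(\cdot+L_t)$ is almost surely a pathwise solution. By Theorem \ref{thm-pbp} and \eqref{eq-phi}, almost surely, for all $t\in[0,T]$,
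\[
u_t(x)=u_0\big(\Phi_t^{-1}(x-L_t)\big)=u_0\big(\phi_{0,t}^{-1}(x)\big)\qquad\text{for almost every }x.\qedhere
\]
\end{proof}

\end{document}
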